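# Arbitrary decay rates for linear systems with ergodic input signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colonius and Mazanti proved that decoupled controllable systems, activated by a semi-Markov switching signal, can be stabilized almost surely at any rate by constant feedback. We extend this to all nonnegative stationary ergodic signals and to coupled systems, under a necessary and sufficient controllability condition. In their model with bounded holding-time densities, we find the exact asymptotic size of the smallest single-input gain that achieves a given rate. We also show that the statistical hypothesis cannot be replaced by persistent excitation and Lipschitz continuity in any dimension $d\ge3$. This answers two questions of Chitour and Sigalotti.

## 1. Known results and new results

Consider
$$\dot x=Ax+\sum_{i=1}^N\alpha_i(t)B_iu_i,\qquad u_i=K_ix,\qquad x\in\mathbb R^d,\tag{1}$$
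with constant real matrices and scalar signals $\alpha_i\ge0$. Let $\Phi(t,s)$ be the closed-loop transition matrix, and put
$$\lambda(K,\alpha)=\limsup_{t\to\infty}t^{-1}\log\|\Phi(t,0)\|.$$
We write $\operatorname{sa}$ for the largest real part of the eigenvalues of a matrix or the roots of a polynomial, and $D=d/dt$. Norms are Euclidean unless stated otherwise.

### Known results

**Random signals.** To my knowledge, the best result on arbitrary almost sure rates for (1) is that of Colonius and Mazanti [1, Theorem 5.1]. In their *semi-Markov model*, the successive modes form a stationary irreducible Markov chain on $\{1,\dots,N\}$ with invariant law $(p_j)$. Given the modes, the holding times are independent, with law $\mu_j$ on $(0,\infty)$ and mean $\tau_j<\infty$ in mode $j$. The signal $\alpha_i$ is the indicator of mode $i$.

They prove that every almost sure decay rate is achievable when (1) is a direct sum of $N$ controllable subsystems, one for each input. Their proof pays a pole-placement overshoot factor at each switch. The optimal order of this factor is now known [4], but such an argument needs intervals on which the signal is constant.

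**Deterministic signals.** A *$(T,\mu)$-signal* is a measurable $\alpha:\mathbb R_+\to[0,1]$ with $\int_t^{t+T}\alpha\ge\mu$ for all $t$. For controllable single-input pairs with $d=2$, Chitour and Sigalotti [2, Proposition 4.5] proved that the decay rate achievable simultaneously for all $(T,\mu)$-signals is bounded when $\mu/T$ is small. They asked [2, Section 5]:

1. Does this remain true for $d\ge3$?
2. Are arbitrary rates recovered if the signals are also required to be $M$-Lipschitz?

Chitour, Mazanti and Sigalotti [3] answered the second question positively for $d=2$. I know of no previous answer to either question for $d\ge3$. The arbitrary rates obtained in [5] use time-varying gains.

### New results

An *ergodic signal* is a process $\alpha_i(t)=a_i(\theta_t\omega)$, where $(\theta_t)_{t\ge0}$ is a measurable, measure-preserving, ergodic semiflow on a probability space. The functions $a_i\ge0$ are measurable, and almost all paths are locally integrable. We assume no moments, mixing, continuity or dwell time. For example, $\alpha_i$ may be the indicator of a nowhere dense set. After discarding inputs that are never active, we may assume $\mathbb P(a_i>0)>0$ for all $i$.

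Let $\mathcal R_0=\{0\}$, and let $\mathcal R_i$ be the smallest $A$-invariant subspace containing the ranges of $B_1,\dots,B_i$. The pair induced by $(A,B_i)$ on $\mathcal R_i/\mathcal R_{i-1}$ is controllable. Let $r_i$ be its largest controllability index, with $r_i=0$ if the quotient is trivial. Let $s_u$ be the spectral abscissa of the map induced by $A$ on $\mathbb R^d/\mathcal R_N$, with $s_u=-\infty$ if this quotient is trivial.

**Theorem 1.** *For every system (1) and every ergodic signal there is $C$ with the following property. For each $L\ge1$ there are deterministic gains with*
$$\|K_i\|\le CL^{r_i},\qquad \lambda(K,\alpha)\le\max(-L,s_u)\quad\text{almost surely}.$$
*All gains satisfy $\lambda(K,\alpha)\ge s_u$. In particular, arbitrary almost sure decay rates are achievable if and only if $(A,[B_1\ \cdots\ B_N])$ is controllable.*

This contains [1, Theorem 5.1], as explained at the end of Section 2. The next result makes that theorem quantitatively sharp for each of its subsystems.

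**Theorem 2.** *In the semi-Markov model, suppose every $\mu_j$ has a bounded density, as for a continuous-time Markov chain. Fix a mode $i$ and put $\pi=p_i\tau_i/\sum_jp_j\tau_j$. Let $\lambda(K)$ be the almost sure exponent of $\dot x=(A+\alpha_i(t)BK)x$. There is $C$ such that, for all $K$,*
$$\pi\operatorname{sa}(A+BK)-C\le\lambda(K)\le\pi\operatorname{sa}(A+BK)+C\log(2+\|K\|).\tag{2}$$
*If $B=b$ is a single column and $(A,b)$ is controllable, then, as $L\to\infty$,*
$$\inf\{\|K\|:\lambda(K)\le-L\}=|v|\,(L/\pi)^d\left(1+O\!\left(\frac{\log L}{L}\right)\right),\tag{3}$$
*where $v$ is the last row of $[b,Ab,\dots,A^{d-1}b]^{-1}$.*

Our last result shows that the conclusion of Theorem 1 can fail for a Lipschitz persistently exciting signal, even one known in advance.

**Theorem 3.** *For each $d\ge3$ there is $\rho_d>0$ with the following property. Let $(A,b)$ be any controllable single-input pair in dimension $d$. Let $T,M>0$ and $0<\mu\le\rho_dT\min(1,MT)$. Then there is a single $M$-Lipschitz $(T,\mu)$-signal $\alpha$ such that*
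$$\inf_K\lambda(K,\alpha)>-\infty.$$

So in every dimension $d\ge3$, the answer to the first question is yes (take $M=1/T$), and the answer to the second is no. Replacing $A$ by $A+cI$ with $c$ large gives a controllable system that no constant gain stabilizes under this signal.

## 2. Proof of Theorem 1

We use three classical devices: high-gain scaling (as in [2]), Bass's Gramian feedback, and the triangular controllability decomposition. After scaling, an ergodic signal looks locally constant, by Lebesgue's differentiation theorem. A related slow-variation limit for cooperative systems appears in [10].

**Lemma 4.** *Let $N=1$, let $(A,B)$ be controllable with largest index $r$, and put $\pi=\mathbb P(a>0)>0$. There is $C$ such that for every sufficiently large $\gamma$, some $K$ with $\|K\|\le C\gamma^r$ satisfies, almost surely,*
$$\log\|\Phi(t,s)\|\le-\tfrac12\pi\gamma(t-s)+o(t)\quad\text{uniformly in }0\le s\le t.$$

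*Proof.* By Brunovský's theorem [6], in a suitable basis $A=J+B_0F$ and $BG=B_0$ for some $F,G$. Here $(J,B_0)$ is a direct sum of integrator chains of lengths $n_j\le r$, each with its input in the last coordinate.

For $\gamma\ge1$, let $\Delta_\gamma$ multiply coordinate $l$ of chain $j$ by $\gamma^{n_j-l}$. Then
$$\Delta_\gamma J\Delta_\gamma^{-1}=\gamma J,\qquad \Delta_\gamma B_0=B_0,\qquad\|\Delta_\gamma^{-1}\|\le1.$$

Since $J$ is nilpotent and $(J,B_0)$ is controllable,
$$W=\int_0^\infty e^{-2t}e^{-tJ}B_0B_0^Te^{-tJ^T}\,dt$$
is positive definite and solves $(J+I)W+W(J+I)^T=B_0B_0^T$. Put $K_0=-B_0^TW^{-1}$ and $\langle\xi,\eta\rangle_*=\xi^TW^{-1}\eta$. Then
$$\langle B_0K_0\xi,\xi\rangle_*=-|K_0\xi|^2,\qquad \langle J\xi,\xi\rangle_*=-|\xi|_*^2+\tfrac12|K_0\xi|^2.\tag{4}$$

Take $K=\kappa\gamma GK_0\Delta_\gamma$, with $\kappa>0$ to be chosen independently of $\gamma$. The variable $\xi=\Delta_\gamma x$ satisfies
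$$\dot\xi=\gamma\bigl(J+\gamma^{-1}B_0F\Delta_\gamma^{-1}+\kappa\alpha(t)B_0K_0\bigr)\xi.$$
Let $\Psi_\omega$ be its transition matrix. By the first identity in (4), there is $c>0$, independent of $\kappa,\gamma,\omega$, such that
$$\log\|\Psi_\omega(t,s)\|_*\le c\gamma(t-s).\tag{5}$$

For $\tau>0$, put $h=\tau/\gamma$ and
$$f_\gamma(\omega)=\max\bigl(-\tau,\log\|\Psi_\omega(h,0)\|_*\bigr)\in[-\tau,c\tau].$$
For almost every path, almost every time is a right Lebesgue point. By Fubini's theorem and stationarity, time $0$ is almost surely one. That is,
$$\int_0^\tau|\alpha(s/\gamma)-a(\omega)|\,ds\to0\qquad(\gamma\to\infty).$$
Gronwall's inequality then gives $\Psi_\omega(h,0)\to e^{\tau(J+\kappa a(\omega)B_0K_0)}$ almost surely. By (4), this limit has $*$-norm at most $e^{-\tau}$ when $\kappa a\ge1/2$. Bounded convergence yields
$$\lim_{\gamma\to\infty}\frac{\mathbb Ef_\gamma}{\tau}\le\frac{\log^+\|e^{\tau J}\|_*}{\tau}+c\,\mathbb P(0<\kappa a<\tfrac12)-\mathbb P(\kappa a\ge\tfrac12).$$
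The right side tends to $-\pi$ as $\tau,\kappa\to\infty$. Fix $\tau,\kappa$ making it less than $-\pi/2$. Then $h^{-1}\mathbb Ef_\gamma\le-\pi\gamma/2$ for all large $\gamma$.

For $v\in[0,h)$, cut $[s,t]$ at the points $s+v+kh$, $k\ge0$. Use $f_\gamma$ on the complete intervals of length $h$, and (5) on the at most two remaining pieces. Averaging over $v$ gives
$$\log\|\Psi_\omega(t,s)\|_*\le(2c+1)\tau+h^{-1}\int_s^tf_\gamma(\theta_u\omega)\,du.$$
By Birkhoff's theorem, the integral is almost surely $(t-s)\mathbb Ef_\gamma+o(t)$, uniformly in $s\le t$. Returning to the variable $x$ costs only an additive constant. ∎

*Proof of Theorem 1.* For each $i$, use only a maximal set of columns of $B_i$ that is independent modulo $\mathcal R_{i-1}$. Choose a complement $X_i$ of $\mathcal R_{i-1}$ in $\mathcal R_i$ containing these columns. Let $X_{N+1}$ be a complement of $\mathcal R_N$ in $\mathbb R^d$.

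Apply Lemma 4 to each nontrivial induced pair on $X_i\cong\mathcal R_i/\mathcal R_{i-1}$, with $\gamma$ a sufficiently large constant multiple of $L$. Let $K_i$ be the resulting gain, acting only on the $X_i$-component of $x$. If $X_i=\{0\}$, take $K_i=0$. Then $\|K_i\|\le CL^{r_i}$.

The closed loop is block upper triangular, and its off-diagonal blocks are constant. With $\Lambda=\max(-L,s_u)$, every diagonal block almost surely satisfies $\|\Phi_i(t,s)\|\le e^{\Lambda(t-s)+o(t)}$, uniformly in $s\le t$. Variation of constants, from the last block to the first, gives $|x(t)|\le e^{\Lambda t+o(t)}$ for every solution.

Finally, the dynamics on $\mathbb R^d/\mathcal R_N$ do not depend on $K$ or $\alpha$. Hence $\lambda\ge s_u$. ∎

**The semi-Markov case.** The signals of [1] need not be stationary. However, the shift on the sequences of modes and holding times $(i_n,t_n)$ is ergodic [1, Section 3]. Its suspension flow under the positive integrable roof $t_1$ is therefore ergodic. This flow defines an ergodic signal whose paths are time shifts of the original paths. Since $\lambda$ is invariant under time shifts, Fubini's theorem transfers Theorem 1 to the semi-Markov model.

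## 3. Proof of Theorem 2

Put $X=A+BK$ and $\bar\tau=\sum_jp_j\tau_j$. Let $\Phi_n$ be the transition matrix over the first $n$ holding intervals. Kingman's subadditive ergodic theorem and the time change in [1, Section 3] give
$$\bar\tau\lambda(K)=\lim_n n^{-1}\mathbb E\log\|\Phi_n\|\le\mathbb E\log\|\Phi_1\|.\tag{6}$$
Schur triangularization gives $\|e^{tX}\|\le e^{t\operatorname{sa}(X)}(1+2t\|X\|)^{d-1}$; see [9]. With Jensen's inequality, this proves the upper bound in (2).

For the lower bound, let $\chi$ be the characteristic polynomial of $A$. We claim that
$$\int\log^-|g|\,d\mu_j\le C\tag{7}$$
for all $j$ and all complex solutions of $\chi(D)g=0$ with $g(0)=1$. Here $\log^-=\max(0,-\log)$.

We use the Turán–Nazarov inequality [7]. If $I$ is a unit interval and $E\subset I$ has positive measure, then
$$\sup_I|g|\le C_\chi|E|^{-(d-1)}\sup_E|g|.$$
This is stated in [7] for distinct roots, with a constant depending only on $d$ and a bound for the absolute values of their real parts. Multiple roots follow by continuity.

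Put $\mathbf g=(g,\dots,g^{(d-1)})$ and $\psi=\log(|\mathbf g|/|g|)\ge0$. Equivalence of norms on the translation-invariant solution space gives $\sup_I|\mathbf g|\le C\sup_I|g|$. Taking $E=I\cap\{\psi>u\}$, we obtain $|E|\le Ce^{-u/d}$. Hence $\int_Ie^{\psi/(2d)}\le C$ for every unit interval $I$.

Now $\psi/(2d)\le t+e^{\psi/(2d)-t}$. Since $\mu_j$ has finite mean and bounded density, $\int\psi\,d\mu_j\le C$. Also $|\mathbf g(t)|\ge e^{-Ct}$, so $\log^-|g(t)|\le Ct+\psi(t)$. This proves (7).

Choose a complex left eigenvector $\varphi$ of $X$ whose eigenvalue has real part $\operatorname{sa}(X)$, and choose $x_0$ with $\varphi x_0\ne0$. Put $x_n=\Phi_nx_0$ and $Z_n=\log|\varphi x_n|$. If $i_n=i$, then $Z_n-Z_{n-1}=t_n\operatorname{sa}(X)$. Otherwise,
$$Z_n-Z_{n-1}=\log|g(t_n)|,\qquad g(t)=\frac{\varphi e^{tA}x_{n-1}}{\varphi x_{n-1}}.$$
Condition on the past and on $i_n$, and apply (7). By induction, $Z_n$ is integrable and
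$$\mathbb EZ_n\ge Z_0+n\bigl(p_i\tau_i\operatorname{sa}(X)-C\bigr).$$
Together with (6), this proves the lower bound in (2).

For (3), Ackermann's formula gives $K=-vP(A)$, where $P(z)=\prod_j(z-\zeta_j)$ is the characteristic polynomial of $A+bK$. If $\lambda(K)\le-L$, then (2) gives $|\zeta_j|\ge(L-C)/\pi$ for all $j$. Therefore
$$P(A)=P(0)\prod_j(I-A/\zeta_j)=P(0)\bigl(I+O(1/L)\bigr),$$
and $\|K\|\ge|v|(L/\pi)^d(1-O(1/L))$.

Conversely, take $P(z)=(z+\gamma)^d$ with $\gamma=(L+C'\log L)/\pi$. This gain has the size in (3). If $C'$ is large enough, (2) gives $\lambda(K)\le-L$ for all large $L$. ∎

## 4. Proof of Theorem 3

When $d\ge3$, a gain that strongly stabilizes the system at $\alpha=1$ strongly destabilizes it at some smaller constant value. We keep the signal at that value most of the time and supply the required excitation by short pulses. The main task is to show, uniformly in $K$, that the pulses cannot cancel the growth.

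Let $\mathcal S_m$ be the set of $m$-Lipschitz functions $\mathbb R_+\to[0,1]$ that equal $1$ at every integer. This set is closed under concatenation at integer times.

**Proposition 5.** *For each $d\ge3$ there is $m\ge4$ with the following property. For each controllable $(A,b)$ there is $L_0$ such that, for every $K$, some $\alpha\in\mathcal S_m$ of integer period satisfies $\lambda(K,\alpha)>-L_0$.*

### 4.1. Normalization

We take $L_0\ge\max(8,2\|A\|)$, sufficiently large in terms of $A$ and $d$. If $\operatorname{sa}(A+bK)>-L_0$, then $\alpha\equiv1$ works.

Otherwise, let $\gamma\ge L_0$ be the **third largest** modulus of the eigenvalues of $A+bK$, counted with multiplicity. Replace the time $t$ by $\gamma t$. Let $p$ and $P$ be the characteristic polynomials of $A/\gamma$ and $(A+bK)/\gamma$. In controller canonical coordinates $x=(y,\dots,y^{(d-1)})$, the system becomes
$$(1-\alpha)\,p(D)y+\alpha\,P(D)y=0.\tag{8}$$
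The roots of $P$ have negative real parts and satisfy
$$L_0/\gamma\le|\zeta_1|\le\dots\le|\zeta_{d-2}|=1\le|\zeta_{d-1}|\le|\zeta_d|.$$
Increasing $L_0$ makes $p$ as close to $z^d$ as we wish. In particular, we assume its coefficients have modulus at most $1$.

**Throughout Lemmas 6–8, all constants depend only on $d$, and "bounded" means bounded by such a constant.** No upper bound is assumed for $|\zeta_{d-1}|$ or $|\zeta_d|$.

Put $\Gamma=|\zeta_{d-1}\zeta_d|\ge1$ and $q=(P-p)/\Gamma$. Then (8) reads $p(D)y+\Gamma\alpha\,q(D)y=0$.

### 4.2. An unstable constant value

**Lemma 6.** *There is $\sigma>0$ such that, for $L_0$ large, $q$ is bounded and $\operatorname{sa}(p+\beta q)\ge\sigma$ for some $\beta\in[0,1/2]$.*

*Proof.* The polynomial $P/\Gamma$ belongs to the compact family
$$\omega(1-\eta_1z)(1-\eta_2z)\prod_{j=1}^{d-2}(z-\xi_j),\qquad|\omega|=|\xi_{d-2}|=1,\quad|\xi_j|,|\eta_j|\le1.$$
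Delete the $z^d$ term from each member to obtain a compact family $\mathcal Q$. Each $\tilde q\in\mathcal Q$ has the form $z^j(c+O(z))$ with $c\ne0$ and $n:=d-j\ge3$.

Substitute $z=\beta^{1/n}w$. As $\beta\downarrow0$,
$$\beta^{-d/n}\bigl(z^d+\beta\tilde q(z)\bigr)\to w^j(w^n+c).$$
The limit has a root with positive real part, because $n\ge3$. Thus $\max_{0\le\beta\le1/2}\operatorname{sa}(z^d+\beta\tilde q)$ is positive. It is continuous in $\tilde q$, so it is at least some $2\sigma>0$ on $\mathcal Q$.

Finally, $q$ differs from $(P-z^d)/\Gamma\in\mathcal Q$ by $(z^d-p)/\Gamma$. Uniform continuity of $\operatorname{sa}$ on bounded sets of monic polynomials finishes the proof. ∎

Fix this $\beta$. Put $a=\beta/\Gamma\le1/2$, and let $X$ be the companion matrix of $p+\beta q$. This is the system matrix at $\alpha=a$, and it is bounded.

### 4.3. Joining pieces without cancellation

A *connector* is a $\gamma^{-1}$-Lipschitz signal $[0,1]\to[0,1]$ that equals $a$ at both ends. The next lemma is a quantitative version of the usual irreducibility argument for matrix products.

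**Lemma 7.** *Let $k=2d^2+2$. For $L_0$ large and any real $d\times d$ matrices $Z_1,Z_2$, there is a connector whose transition matrix $V$ satisfies*
$$\|Z_2VZ_1\|\ge\gamma^{-k}\|Z_2\|\|Z_1\|.$$

*Proof.* By choosing singular vectors, it suffices to achieve $|\varphi Vx|\ge\gamma^{-k}$ for a given unit row $\varphi$ and unit column $x$.

Let $\mathcal E$ be the set of nonnegative $1$-Lipschitz functions on $[0,1]$ that vanish at both ends. For $\eta\in\mathcal E$ and $0\le\varepsilon\le1/\gamma$, the signal $(\beta+\varepsilon\eta)/\Gamma$ is a connector. Since $e_1^TX^j=e_{j+1}^T$ for $j<d$, its system matrix is $X-\varepsilon\eta(t)e_de_1^Tq(X)$.

Let $V_\varepsilon$ be its transition matrix, and put $f(\varepsilon)=\varphi V_\varepsilon x$. Then $|f''|\le C$ and
$$f'(0)=-\int_0^1\eta(t)\,\bigl(\varphi e^{(1-t)X}e_d\bigr)\bigl(e_1^Te^{tX}q(X)x\bigr)\,dt.$$

Every companion matrix is controllable from $e_d$ and observable from $e_1^T$. Hence, for a unit vector $v$, neither of the analytic functions $\varphi e^{(1-t)X}e_d$ and $e_1^Te^{tX}v$ vanishes identically, and neither does their product. Therefore
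$$\max_{\eta\in\mathcal E}\left|\int_0^1\eta(t)\bigl(\varphi e^{(1-t)X}e_d\bigr)\bigl(e_1^Te^{tX}v\bigr)\,dt\right|>0.$$
This expression is continuous in $(X,\varphi,v)$, so by compactness it is at least some $c>0$. We can thus choose $\eta$ with $|f'(0)|\ge c|q(X)x|$.

The resultant of $p+\beta q$ and $q$ does not depend on $\beta$. Consequently,
$$\det q(X)=\prod_{p(z)=0}q(z)=\prod_{p(z)=0}\frac{P(z)}{\Gamma}.$$
Each root $z$ of $p$ satisfies $|z|\le\|A\|/\gamma\le|\zeta_1|/2$. Each factor therefore has modulus at least
$$2^{-d}\prod_{j\le d-2}|\zeta_j|\ge(2\gamma)^{-d}.$$
Since $q(X)$ is bounded, it follows that $|f'(0)|\ge c'\gamma^{-d^2}$.

Take $\varepsilon=\gamma^{-d^2-1}$. For $L_0$ large, Taylor's formula gives
$$|f(\varepsilon)-f(0)|\ge c'\gamma^{1-k}-C\gamma^{-k}\ge2\gamma^{-k}.$$
So one of $V_0$ and $V_\varepsilon$ works. ∎

### 4.4. The cost of a pulse

A *pulse of length $\ell$* rises linearly from $a$ to $1$ on $[0,\ell/2]$ and falls linearly back to $a$ on $[\ell/2,\ell]$.

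**Lemma 8.** *There are $c_*,C_*>0$ such that, for every $\ell>0$, the transition matrix $U$ of the pulse satisfies $\|U\|\ge c_*e^{-C_*\ell}$.*

*Proof.* We fix a constant $\nu\ge2$ in Case 1 and then use it in Case 2.

**Case 1: $|\zeta_{d-1}|>2\nu$.** The pair $\zeta_{d-1},\zeta_d$ is closed under conjugation, so there is a real factorization
$$P(z)=(z^2+c_1z+c_0)S(z).$$
Here $S$ is monic with roots in the closed unit disc. Also $0<c_1\le2|\zeta_d|$ and $c_0=|\zeta_{d-1}\zeta_d|>\nu c_1$.

Put $Y=(y,\dots,y^{(d-3)})$ and $w=S(D)y$. The change of coordinates $x\mapsto(Y,w,\dot w)$ and its inverse are bounded. The polynomial $p-z^2S$ is bounded and has degree less than $d$. Thus (8) gives
$$\ddot w+\alpha c_1\dot w+\alpha c_0w=G,\qquad|G|\le C_0(|Y|+|w|+|\dot w|),\qquad|\dot Y|\le C_0|Y|+|w|,$$
where $C_0$ does not depend on $\nu$. Set $\nu=8C_0+2$.

Let $[t_1,t_2]$ be the set where $\alpha c_1\ge2\nu$. If it is empty, put $t_1=t_2=\ell/2$. Consider a solution with
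$$|Y(t_1)|=1,\qquad w(t_1)=\dot w(t_1)=0.$$
Write $n(t)=1+\alpha(t)c_0\ge1$.

*On $(0,t_1)$*, we have $\dot n\ge0$ and $\alpha c_1\le2\nu$. The energy $E_1=|Y|^2+nw^2+\dot w^2$ satisfies
$$\dot E_1=2Y\cdot\dot Y+\dot nw^2+2\dot w(w+G-\alpha c_1\dot w)\ge-CE_1.$$
Since $E_1(t_1)=1$,
$$|x(0)|^2\le CE_1(0)\le Ce^{C\ell}.\tag{9}$$

*On $(t_2,\ell)$*, we have $\dot n\le0$ and $\alpha c_1\le2\nu$. The energy $E_2=|Y|^2+w^2+\dot w^2/n$ satisfies
$$\dot E_2=2Y\cdot\dot Y-\frac{\dot n\,\dot w^2}{n^2}+\frac{2\dot w}{n}(w+G-\alpha c_1\dot w)\ge-CE_2.$$
Hence
$$|x(\ell)|^2\ge cE_2(\ell)\ge ce^{-C\ell}|Y(t_2)|^2.\tag{10}$$

*On $(t_1,t_2)$*, put
$$u=\dot w+\nu w,\qquad Q=\nu^2+\alpha(c_0-\nu c_1),\qquad H=(u^2+Qw^2)^{1/2}.$$
Since $Q\ge\nu^2$, we have $|w|\le H$ and $|\dot w|\le2H$. The equations become
$$\dot w=u-\nu w,\qquad\dot u=-(\alpha c_1-\nu)u-Qw+G.$$
The function $Q$ is positive and concave on all of $[0,\ell]$, so $\dot Q(t)\le Q(t)/t$. Therefore, almost everywhere,
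$$\tfrac12(H^2)'=-(\alpha c_1-\nu)u^2-\nu Qw^2+\tfrac12\dot Qw^2+uG\le\Bigl(-\nu+3C_0+\frac1{2t}\Bigr)H^2+C_0|Y|H.$$

Let $R=H/|Y|$. As long as $R\le1$, we have $|\dot Y|\le(C_0+1)|Y|$. In particular, $Y$ does not vanish and $R$ is Lipschitz. By the choice of $\nu$,
$$\dot R\le\Bigl(-\frac\nu2+\frac1{2t}\Bigr)R+C_0\quad\text{almost everywhere},\qquad R(t_1)=0.$$
Use the integrating factor $t^{-1/2}e^{\nu t/2}$. The boundary term vanishes even if $t_1=0$, because then $R(t)=O(t)$. Splitting the resulting integral at $t/2$, we obtain
$$R(t)\le C_0\int_0^t\sqrt{t/s}\;e^{-\nu(t-s)/2}\,ds\le C_0\Bigl(\sqrt2\,te^{-\nu t/4}+\frac{2\sqrt2}{\nu}\Bigr)\le\frac{5C_0}{\nu}<1.$$
By continuity, $R<1$ throughout $[t_1,t_2]$. Thus $|Y(t_2)|\ge e^{-(C_0+1)\ell}$. Together with (9) and (10), this proves Case 1.

**Case 2: $|\zeta_{d-1}|\le2\nu$.** If also $|\zeta_d|\le2\nu$, all coefficients of (8) are bounded, and the claim follows from Gronwall's inequality.

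Otherwise $\zeta_d=-\kappa$ is real, and $P=(z+\kappa)S$ with $S$ real, monic and bounded. Now use the coordinates $Y=(y,\dots,y^{(d-2)})$ and $u=S(D)y$. This change and its inverse are bounded, and (8) gives
$$|\dot Y|\le C_1(|Y|+|u|),\qquad|\dot u+\alpha\kappa u|\le C_1(|Y|+|u|).$$

Let $[t_1,t_2]$ be the set where $\alpha\kappa\ge5C_1$, with the same convention if it is empty. Take a solution with $|Y(t_1)|=1$ and $u(t_1)=0$. At any point of $(t_1,t_2)$ where $|u|=|Y|\ne0$,
$$\frac{d}{dt}(|u|-|Y|)\le-C_1|Y|<0.$$
Hence $|u|\le|Y|$ on $[t_1,t_2]$, and $|Y(t_2)|\ge e^{-2C_1\ell}$. Outside this interval the coefficients are bounded. Applying Gronwall's inequality backward from $t_1$ and forward from $t_2$ finishes the proof. ∎

### 4.5. Conclusion

*Proof of Proposition 5.* Fix $m=\max(4,16C_*/\sigma)$, which depends only on $d$, and put $\ell=2\gamma/m$. Start the signal with the falling half of a pulse. Then repeatedly append the following cycle of total length $\gamma$:

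1. a connector;
2. the constant $a$, for time $\gamma-\ell-2\ge\gamma/4$;
3. a connector;
4. a pulse of length $\ell$.

By Lemma 6, the transition matrix of the constant piece has norm at least $e^{\sigma\gamma/4}$. By Lemma 8, that of the pulse has norm at least $c_*e^{-\sigma\gamma/8}$. Choose the connectors successively by Lemma 7. Each cycle then multiplies the norm of the accumulated transition matrix by at least
$$c_*\gamma^{-2k}e^{\sigma\gamma/8}\ge2,$$
provided $L_0$ is large.

The signal is $(m/\gamma)$-Lipschitz and equals $1$ at every multiple of $\gamma$. In the original time it belongs to $\mathcal S_m$, and it has a positive Lyapunov exponent.

It follows that the bounded set of transition matrices over $[0,1]$ generated by $\mathcal S_m$ has joint spectral radius greater than $1$. By the Berger–Wang theorem [8], the joint spectral radius of a bounded set of matrices equals the supremum of $\rho(Z_n\cdots Z_1)^{1/n}$ over its finite products, where $\rho$ is the spectral radius. So some finite product has spectral radius greater than $1$. Repeating the corresponding signal gives a periodic $\alpha\in\mathcal S_m$ with $\lambda(K,\alpha)>0$. ∎

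*Proof of Theorem 3.* For a periodic signal, $\lambda(K,\alpha)$ is continuous in $K$. By Proposition 5, the open sets $\{K:\lambda(K,\alpha)>-L_0\}$, with $\alpha\in\mathcal S_m$ of integer period, cover the space of gains. Choose a countable subcover, corresponding to signals $\alpha^{(1)},\alpha^{(2)},\dots$.

Build $\alpha_0\in\mathcal S_m$ by concatenating blocks, each consisting of whole periods of one $\alpha^{(j)}$. Use every $j$ infinitely often. Make the $n$th block at least $n$ times as long as all previous blocks together.

Given $K$, choose $j$ with $\lambda(K,\alpha^{(j)})>-L_0$. For each block $[t',t]$ of type $j$,
$$\|\Phi(t,0)\|\ge\frac{\|\Phi(t,t')\|}{\|\Phi(t',0)^{-1}\|}\ge e^{-L_0(t-t')-C_Kt'}.$$
Since $t'/t\to0$ along these blocks, $\lambda(K,\alpha_0)\ge-L_0$ for every $K$.

Finally, apply this construction to the pair $(TA,b)$ and set
$$\alpha(t)=h\,\alpha_0(t/T),\qquad h=\min(1,MT)/m.$$
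This signal is $M$-Lipschitz. Every member of $\mathcal S_m$ has integral at least $1/(2m)$ over each unit interval. Hence $\alpha$ is a $(T,\mu)$-signal whenever
$$\mu\le\frac{T\min(1,MT)}{2m^2}.$$
Rescaling time and replacing $K$ by $hTK$ shows that $\lambda(K,\alpha)\ge-L_0/T$ for all $K$. The theorem follows with $\rho_d=1/(2m^2)$. ∎
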